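\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\e}{\varepsilon}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[The square-move diameter of $\Gr(3,n)$]
{Hyperbolic volume and the diameter of\\ the square-move graph of $\Gr(3,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


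\begin{abstract}
Maximal weakly separated collections of $3$-element subsets of an $n$-element set
are the clusters of Pl\"ucker coordinates on the Grassmannian $\Gr(3,n)$.
They are connected by square moves.
We prove that the resulting graph has diameter $6n-O(n^{1/3})$.
This is the analogue for $\Gr(3,n)$ of the Sleator--Tarjan--Thurston theorem on
triangulations of a polygon.
The lower bound remains valid if arbitrary cluster mutations are allowed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The clusters of the Grassmannian $\Gr(k,n)$ that consist of Pl\"ucker coordinates
form a finite connected graph, whose edges are called square moves.
For $k=2$ this is the flip graph of triangulations of a convex $n$-gon.
Its diameter is $2n-10$, as proved by Sleator, Tarjan and Thurston \cite{STT} for large $n$
and by Pournin \cite{Pou} for all $n>12$.

In this paper we find the asymptotics of the diameter for $k=3$.
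We attach a real number, the volume, to a cluster and a polygon in the plane $\C^2$.
A square move changes this number by the volume of one ideal hyperbolic tetrahedron.
The use of hyperbolic volume to bound the number of moves comes from \cite{STT}.
What makes the bound sharp for $k=3$ is a particular map of the triangular lattice to $\C^2$,
$$
x\longmapsto\left(x,\;x^2-\tfrac13\,\bar x\right),
$$
for which all the relevant tetrahedra are regular.

\subsection{Weakly separated collections}\label{WSSec}

We identify $1,\ldots,n$ with the vertices of a convex $n$-gon, $n\geq4$, and write $abc$ for the set
$\{a,b,c\}$.
Two $k$-element subsets $I,J$ are \emph{weakly separated} \cite{LZ} if there are no
cyclically ordered $a,b,c,d$ with $a,c\in I\setminus J$ and $b,d\in J\setminus I$.
A \emph{maximal collection} will mean a collection of pairwise weakly separated $3$-element subsets
that is maximal under inclusion.
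It always contains the $n$ \emph{intervals} $\{i-1,i,i+1\}$.

Let $a,b,c,d$ be cyclically ordered and let $s$ be a fifth vertex.
If a collection contains $sab$, $sbc$, $scd$, $sad$ and $sac$, but not $sbd$, then the replacement
\begin{equation}\label{Square}
sac\;\longrightarrow\;sbd
\end{equation}
is a \emph{square move}.
We use the following facts, due to Scott \cite{Sco1} for $k=3$;
see \cite{Pos,OPS} for arbitrary $k$.
\begin{enumerate}
\item[(W1)] Every maximal collection has $3n-8$ elements.
\item[(W2)] A square move transforms a maximal collection into a maximal collection, and
any two maximal collections are connected by square moves.
\end{enumerate}
We denote by $\cG_n$ the graph whose vertices are the maximal collections and whose edges are
the square moves.
Equivalently, $\cG_n$ is the square-move graph of reduced bipartite plabic graphs for the top cell
of $\Gr(3,n)$, see \cite{Pos,OPS}.

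\subsection{Geometric version: polygons in the plane}\label{GeomSec}

Let $V_1,\ldots,V_n$ be vectors in $\C^3$.
The Pl\"ucker coordinate $\Delta_{abc}$ is the determinant of $V_a,V_b,V_c$, taken in cyclic order.
The coordinate ring of $\Gr(3,n)$ is a cluster algebra \cite{Sco2}, and the following holds
\cite{Sco2,OPS}.
\begin{enumerate}
\item[(W3)] For a maximal collection $\cC$, the functions $\Delta_I$, $I\in\cC$, are the variables of
a seed, the intervals being frozen.
The square move \eqref{Square} is the mutation of this seed at $sac$.
The arrows of the quiver at this vertex come from $sab$, $scd$ and go to $sbc$, $sad$.
\end{enumerate}
The last sentence fixes one of the two possible global orientations of the quivers.
Thus $\cG_n$ is a subgraph of the exchange graph of the cluster algebra.
The latter graph is infinite for $n\geq9$.

\subsection{The diameter problem}

The diameter of square-move graphs is discussed by Balitskiy and Wellman \cite{BW} and by
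Galashin, Postnikov and Williams \cite{GPW}, in particular in connection with a conjecture of Farber
for $n=2k$.
Farber and Galashin \cite{FaG} studied a related distance between two Pl\"ucker coordinates.
To our knowledge, the leading term of the diameter as $n\to\infty$ has not been determined before
for any $k\geq3$.

A square move changes one set.
Counting the sets to be changed therefore cannot give a lower bound better than $2n-8$ for $\cG_n$.
The true value turns out to be three times as large.
Our result is asymptotic and concerns $k=3$ or, by passing to complements, $k=n-3$.
We do not find the exact diameter, and we do not address Farber's conjecture.

\section{Definitions and main results}

\subsection{The diameter}

Here is our main result.

\begin{thm}\label{Main}
There is a constant $K$ such that, for all $n\geq49$,
$$
6n-Kn^{1/3}\;\leq\;\diam\cG_n\;\leq\;6n-40.
$$
\end{thm}

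\noindent
The upper bound is obtained in Section \ref{UpperSec}, and the lower bound in Section \ref{ProofSec}.

One might expect to find much shorter paths by passing through clusters that contain non-Pl\"ucker
variables. In the worst case this is impossible.

\begin{thm}\label{Second}
There is a constant $K$ such that, for all $n\geq49$, there are two maximal collections whose
seeds cannot be connected by fewer than $6n-Kn^{1/3}$ mutations.
\end{thm}

\noindent
We prove this in Section \ref{ClusterSec}.

\subsection{Double triangulations}\label{DefSec}

The word \emph{edge} will refer to both sides and diagonals of a triangulation.
Let $t$ be a triangulation of the $n$-gon.
Denote by $N(v)$ the set of neighbours of the vertex $v$ in $t$.
This set spans a convex polygon, or a segment if $|N(v)|=2$.

A \emph{double triangulation} $\bt=(t;t_1,\ldots,t_n)$ consists of a triangulation $t$ and of a
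triangulation $t_v$ of $N(v)$ for every $v$.
If $|N(v)|=2$, then $t_v$ is a single edge.
We put
$$
\cC(\bt)=\left\{vab\;\middle|\;1\leq v\leq n,\ ab\text{ is an edge of }t_v\right\}.
$$
Since $t$ has $2n-3$ edges, the total number of triangles in $t,t_1,\ldots,t_n$ is
\begin{equation}\label{Count}
(n-2)+\sum_v\left(|N(v)|-2\right)=3n-8.
\end{equation}

\begin{ex}\label{PentEx}
Let $n=5$ and let $t$ have the diagonals $13$ and $14$.
Only $N(1)=\{2,3,4,5\}$ admits more than one triangulation.
If $t_1$ has the diagonal $24$, then $\cC(\bt)$ consists of the five intervals, $124$ and $134$.
The same collection is obtained if $t$ has the diagonals $14$ and $24$, and $t_4$ has the diagonal $13$.
\end{ex}

\begin{prop}\label{ModelProp}
The maximal collections are exactly the collections $\cC(\bt)$.
\end{prop}

Double triangulations describe the lowest layers of the zonotopal tilings that Galashin \cite{Gal}
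associated with plabic graphs, and this proposition is essentially a special case of his results.
We give a direct proof in Section \ref{CombSec}.

\subsection{The volume}\label{VolDef}

Let
$$
D(z)=\operatorname{Im}\operatorname{Li}_2(z)+\arg(1-z)\log|z|
$$
be the Bloch--Wigner dilogarithm. We recall its standard properties, see \cite{Zag}.
It is continuous on $\CP^1$ and vanishes on the real line.
Away from $0,1,\infty$ it is smooth and satisfies
\begin{equation}\label{dD}
dD(z)=\log|z|\;d\arg(1-z)-\log|1-z|\;d\arg z.
\end{equation}
Moreover, $|D|\leq\nu$, where
$$
\nu=D(\tau)=1.0149\ldots,\qquad\tau=e^{i\pi/3}.
$$

Let $\Vol$ be the M\"obius invariant function of four distinct points of $\CP^1$ such that
$\Vol(\infty,0,1,z)=D(z)$.
This is the signed volume of the ideal hyperbolic tetrahedron with these vertices.
It is skew-symmetric and satisfies the five-term relation
\begin{equation}\label{Five}
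\begin{split}
\Vol(x_1,x_2,x_3,x_4)={}&\Vol(x_0,x_2,x_3,x_4)-\Vol(x_0,x_1,x_3,x_4)\\
&+\Vol(x_0,x_1,x_2,x_4)-\Vol(x_0,x_1,x_2,x_3).
\end{split}
\end{equation}
For three distinct complex numbers we put
$$
\vol(x_1,x_2,x_3)=\Vol(\infty,x_1,x_2,x_3)=D\left(\frac{x_3-x_1}{x_2-x_1}\right).
$$
This function is invariant under the maps $x\mapsto\alpha x+\beta$, $\alpha\neq0$.
It equals $\nu$ on a counterclockwise equilateral triangle.

Consider a polygon $P=(P_1,\ldots,P_n)$ in $\C^2$, with $P_i=(z_i,w_i)$.
We call it \emph{generic} if the $z_i$ are distinct and no three of the $P_i$ lie on a complex line.
Denote the slopes of its chords by
$$
\sigma_{ab}=\frac{w_b-w_a}{z_b-z_a}.
$$
The \emph{volume} of a double triangulation with respect to a generic polygon $P$ is
\begin{equation}\label{Phi}
\Phi_P(\bt)=\sum_{abc\in t}\vol(z_a,z_b,z_c)
+\sum_{v=1}^n\;\sum_{abc\in t_v}\vol(\sigma_{va},\sigma_{vb},\sigma_{vc}).
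\end{equation}
The sums run over triangles, and the vertices of each triangle are listed in the cyclic order of the
$n$-gon.

\begin{prop}\label{VolProp}
Let $P$ be a generic polygon.

(i) The number $\Phi_P(\bt)$ depends only on the collection $\cC=\cC(\bt)$; we denote it by $\Phi_P(\cC)$.

(ii) If $\cC'$ is obtained from $\cC$ by the square move \eqref{Square}, then
$$
\Phi_P(\cC')-\Phi_P(\cC)=\Vol(\sigma_{sa},\sigma_{sb},\sigma_{sc},\sigma_{sd}).
$$
\end{prop}

\noindent
The proof is given in Section \ref{InvSec}.
As a consequence, the distance in $\cG_n$ satisfies
\begin{equation}\label{Lip}
\dist(\cC,\cC')\;\geq\;\frac{|\Phi_P(\cC)-\Phi_P(\cC')|}{\nu}.
\end{equation}
By \eqref{Count}, one has $|\Phi_P|\leq(3n-8)\nu$.
We will find a single polygon $P$ for which both extremes are almost attained.

\section{Double triangulations}\label{CombSec}

This section contains the proofs of Proposition \ref{ModelProp} and of the upper bound in
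Theorem \ref{Main}.

\subsection{Flips and exchanges}

We need three elementary properties of a triangulation $t$ of a convex polygon.
\begin{enumerate}
\item[(T1)] Every $3$-cycle $vab$ is a triangle of $t$.
In this case $a$ and $b$ are consecutive in $N(v)$, so that $ab$ is a side of $t_v$.
\item[(T2)] Every $4$-cycle bounds a convex quadrilateral, exactly one diagonal of which is an edge of $t$.
\item[(T3)] Two vertices have at most two common neighbours.
\end{enumerate}
In particular, the triangles of $t$ belong to $\cC(\bt)$.
So do the intervals, because $\{v-1,v+1\}$ is a side of $t_v$.

There are two local operations on double triangulations.
A \emph{flip} is the usual change of a diagonal in one of the $t_v$; it leaves $t$ unchanged.

An \emph{exchange} modifies $t$.
Let $abd$ and $bcd$ be adjacent triangles of $t$, and assume that $ac$ is an edge of both $t_b$ and $t_d$.
The vertices $a,d,c$ are consecutive in $N(b)$, so $acd$ is a triangle of $t_b$, and the only one that
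contains $d$.
Likewise, $abc$ is the only triangle of $t_d$ that contains $b$.
We replace $bd$ by $ac$ in $t$.
We then remove $d$ from $t_b$ and $b$ from $t_d$, together with these two triangles.
Finally, we attach the triangle $bcd$ to $t_a$ and the triangle $abd$ to $t_c$, along their sides $bd$.
The triangles involved are the following:
\begin{equation}\label{Exch}
\begin{array}{l|ccccc}
&t&t_a&t_b&t_c&t_d\\ \hline
\text{before}&abd,\ bcd&&acd&&abc\\
\text{after}&abc,\ acd&bcd&&abd&
\end{array}
\end{equation}
An exchange does not change $\cC(\bt)$.
Indeed, it can only affect the four $3$-element subsets of $\{a,b,c,d\}$, and all of them belong to the
collection both before and after.
The two double triangulations of Example \ref{PentEx} differ by an exchange.

\begin{lem}\label{Basic}
Let $\bt$ be a double triangulation.

(i) If $a,b\in N(v)$, then $vab\in\cC(\bt)$ if and only if $ab$ is an edge of $t_v$.

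(ii) If $ac$ is not an edge of $t$, then at most two sets of $\cC(\bt)$ contain $ac$.
If there are two, $abc$ and $acd$, then there is an exchange that replaces $bd$ by $ac$.
\end{lem}

\begin{proof}
(i) One implication is the definition.
Conversely, suppose that $vab$ belongs to $\cC(\bt)$ because, say, $vb$ is an edge of $t_a$.
Then $ab$ is an edge of $t$, and $ab$ is a side of $t_v$ by (T1).

(ii) Let $abc\in\cC(\bt)$.
Since $a$ and $c$ are not neighbours, this set can only come from $t_b$.
Thus $b$ is a common neighbour of $a$ and $c$, and $ac$ is an edge of $t_b$.
By (T3), there are at most two such vertices.
If there are two, $b$ and $d$, then $bd$ is an edge of $t$ by (T2), and the conditions for an exchange
are satisfied.
\end{proof}

\begin{lem}\label{Unique}
If $\cC(\bt)=\cC(\bt')$, then $\bt$ and $\bt'$ are connected by exchanges.
\end{lem}

\begin{proof}
If $t=t'$, then $\bt=\bt'$ by Lemma \ref{Basic}(i).
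Otherwise, choose a diagonal $ac$ of $t'$ that is not in $t$.
The two triangles of $t'$ adjacent to $ac$ belong to $\cC(\bt)$.
By Lemma \ref{Basic}(ii), an exchange in $\bt$ replaces some diagonal $bd$ by $ac$.
The diagonal $bd$ crosses $ac$, so it is not in $t'$.
The number of common diagonals of $t$ and $t'$ has increased, and we conclude by induction.
\end{proof}

\begin{lem}\label{Moves}
A flip in $\bt$ induces a square move on $\cC(\bt)$.
Conversely, every square move on $\cC(\bt)$ is induced by a flip, possibly preceded by exchanges.
\end{lem}

\begin{proof}
Consider a flip $ac\to bd$ in $t_s$.
The four sides of the quadrilateral give the sets $sab,sbc,scd,sad$.
By Lemma \ref{Basic}(i), the flip removes $sac$ from the collection and adds the new set $sbd$.
The other sets are not affected.

Conversely, suppose that the move \eqref{Square} applies to $\cC(\bt)$.
Each of the pairs $sa$ and $sc$ lies in three sets of the collection.
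They are therefore edges of $t$, by Lemma~\ref{Basic}(ii).
The pair $sb$ lies in $sab$ and $sbc$.
If it is not an edge of $t$, we make it one by an exchange, which removes only the edge $ac$.
We treat $sd$ in the same way.
Now $a,b,c,d\in N(s)$.
By Lemma \ref{Basic}(i), the pairs $ab,bc,cd,ad,ac$ are edges of $t_s$, and we can flip $ac$.
\end{proof}

\subsection{Reduction to a fan}

A triangulation is a \emph{fan at $p$} if its vertex $p$ is joined to all the other vertices.

\begin{lem}\label{Fan}
Let $p$ be a vertex of the $n$-gon.
Every double triangulation $\bt$ can be transformed by flips and exchanges into one for which $t$ is the fan
at $p$.
This can be done with as many flips as there are sets in $\cC(\bt)$ that are not intervals and do not contain $p$.
\end{lem}

\begin{proof}
Suppose that $t_v$ is not the fan at $p$ for some $v\in N(p)$.
Then some flip in $t_v$ replaces a diagonal not incident to $p$ by a diagonal incident to $p$.
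In the collection, it replaces a set that does not contain $p$ by a set that does.

Suppose now that all the $t_v$, $v\in N(p)$, are fans at $p$, but $t$ is not.
Then $t$ has a triangle $pbd$ such that $bd$ is a diagonal.
Let $bcd$ be the other triangle adjacent to $bd$.
The pair $pc$ is an edge of $t_b$ and of $t_d$, so an exchange replaces $bd$ by $pc$.
This increases $|N(p)|$ and preserves the collection.

Both kinds of steps can occur only finitely many times.
When neither is possible, $t$ is the fan at $p$.
Then $N(v)\subseteq\{v-1,v+1,p\}$ for $v\neq p$, so every set of the collection that does not contain $p$ is
an interval.
Intervals are never removed, and this gives the number of flips.
\end{proof}

\subsection{Proof of Proposition \ref{ModelProp}}

Let $\bt^0$ be the double triangulation in which $t$ is the fan at $1$ and $t_1$ is the fan at $2$.
The other $t_v$ have at most three vertices and are uniquely determined.
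The collection $\cC(\bt^0)$ consists of the intervals and of the sets
$$
\{1,i,i+1\},\quad 3\leq i\leq n-2,
\qquad\qquad
\{1,2,i\},\quad 4\leq i\leq n-1.
$$
An interval is weakly separated from every set, and the listed sets are obtained by adding $1$ to
pairwise non-crossing chords.
Hence $\cC(\bt^0)$ is weakly separated.
It has $3n-8$ elements, so it is maximal by (W1).

Any $\bt$ is connected to $\bt^0$ by flips and exchanges:
apply Lemma \ref{Fan} with $p=1$, and then perform flips in $t_1$.
By Lemma \ref{Moves} and (W2), the collection $\cC(\bt)$ is maximal.
By Lemma \ref{Moves} again, the set of all collections $\cC(\bt)$ is closed under square moves.
By (W2), it contains all the maximal collections. \qed

\subsection{The upper bound}\label{UpperSec}

Let $\cC$ and $\cC'$ be maximal collections.
Each of them has $2n-8$ sets that are not intervals.
Let $f(p)$ be the number of these $4n-16$ sets, counted with multiplicity, that contain $p$.
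For $n\geq49$ we have
$$
\sum_pf(p)=12n-48>11n,
$$
so that $f(p)\geq12$ for some $p$.

Apply Lemma \ref{Fan} with this $p$ to both collections.
This takes at most $4n-28$ square moves in total.
The two resulting double triangulations differ only in $t_p$, which is a triangulation of an $(n-1)$-gon.
Two triangulations of an $m$-gon, $m>12$, are connected by at most $2m-10$ flips
(see \cite{STT} or the Appendix).
Therefore
$$
\dist(\cC,\cC')\leq(4n-28)+(2n-12)=6n-40.
$$

\section{Volume and the triangular lattice}

We now prove Proposition \ref{VolProp} and the lower bound in Theorem \ref{Main}.

\subsection{Proof of Proposition \ref{VolProp}}\label{InvSec}

The next lemma is a form of the classical dilogarithm identity for five points in the projective plane,
cf.\ \cite{Gon}.

\begin{lem}\label{Conic}
For any four vertices $P_a,P_b,P_c,P_d$ of a generic polygon,
\begin{align*}
\Vol(z_a,z_b,z_c,z_d)={}&
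\vol(\sigma_{ab},\sigma_{ac},\sigma_{ad})-\vol(\sigma_{ba},\sigma_{bc},\sigma_{bd})\\
&+\vol(\sigma_{ca},\sigma_{cb},\sigma_{cd})-\vol(\sigma_{da},\sigma_{db},\sigma_{dc}).
\end{align*}
\end{lem}

\begin{proof}
Let $H\in\CP^2$ be the common point of the lines $z=\mathrm{const}$.
No three of the points $H,P_a,P_b,P_c,P_d$ are collinear, so they lie on a smooth conic $\Gamma$.
The projection from any point of $\Gamma$ is an isomorphism $\Gamma\to\CP^1$.

The projection from $H$ is the function $z$; let $\zeta\in\CP^1$ be its value at $H$.
The projection from $P_a$ is the slope of the line through $P_a$, and its value at $H$ is $\infty$.
These two isomorphisms differ by a M\"obius transformation. Hence
$$
\vol(\sigma_{ab},\sigma_{ac},\sigma_{ad})=\Vol(\zeta,z_b,z_c,z_d).
$$
The same holds for the other three terms, with the same $\zeta$.
The statement is now the relation \eqref{Five} with $x_0=\zeta$.
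\end{proof}

Consider the exchange \eqref{Exch}.
Interchanging the names $a$ and $c$ if necessary, we may assume that $a,b,c,d$ are cyclically ordered.
By \eqref{Five} with $x_0=\infty$, the first sum in \eqref{Phi} decreases by $\Vol(z_a,z_b,z_c,z_d)$.
By Lemma \ref{Conic}, the second sum increases by the same amount.
Thus $\Phi_P$ is invariant under exchanges, and Part (i) follows from Lemma \ref{Unique}.

By Lemma \ref{Moves} and Part (i), we may assume in Part (ii) that the square move is induced by the flip
$ac\to bd$ in $t_s$.
This flip replaces the triangles $abc,acd$ of $t_s$ by $abd,bcd$.
The claim is then \eqref{Five} with $x_0=\infty$. \qed

\subsection{A lattice with equilateral triangles of slopes}\label{LatSec}

Let $\Lambda=\Z+\Z\tau\subset\C$.
This is the vertex set of the tiling of the plane by unit equilateral triangles.
The six neighbours of $x\in\Lambda$ are the points $x+a$ with $a^6=1$.
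The \emph{standard triangulation} of this hexagon consists of the four triangles
\begin{equation}\label{Std}
x+\{1,\tau^2,\tau^4\},\qquad
x+\{1,\tau,\tau^2\},\qquad
x+\{\tau^2,\tau^3,\tau^4\},\qquad
x+\{\tau^4,\tau^5,1\}.
\end{equation}

Consider the map
$$
F_0:\Lambda\to\C^2,\qquad F_0(x)=\left(x,\;x^2-\tfrac13\,\bar x\right).
$$
For $a^6=1$, the chord from $F_0(0)$ to $F_0(a)$ has the slope
\begin{equation}\label{Slopes}
a-\frac{\bar a}{3a}=a\left(1-\frac{1}{3a^3}\right)=
\begin{cases}
\frac23\,a&\text{if }a^3=1,\\[3pt]
\frac43\,a&\text{if }a^3=-1.
\end{cases}
\end{equation}
The three slopes of the second kind are the vertices of an equilateral triangle.
The three slopes of the first kind are the midpoints of its sides.
Therefore, for $x=0$, each of the four triangles \eqref{Std} gives a counterclockwise equilateral triangle
of slopes; see Figure \ref{Fig}.

\begin{figure}[hbtp]
\begin{tikzpicture}
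\begin{scope}[x={(0.9cm,0cm)},y={(0.45cm,0.78cm)}]
\foreach \u in {0,1,2,3}{
\draw (\u,1)--({\u+1},0)--({\u+1},1)--cycle;
\draw (\u,1)--({\u+1},1)--(\u,2)--cycle;
\draw ({\u+1},1)--({\u+1},2)--(\u,2)--cycle;
\draw (\u,2)--({\u+1},2)--(\u,3)--cycle;}
\foreach \u in {1,2,3}{
\fill (\u,1) circle (2pt);
\fill (\u,2) circle (2pt);}
\end{scope}
\begin{scope}[shift={(8.6,1.17)}]
\draw (60:1.4)--(180:1.4)--(300:1.4)--cycle;
\draw (0:0.7)--(120:0.7)--(240:0.7)--cycle;
\node at (0:0.95) {$1$};
\node at (60:1.62) {$\tau$};
\node at (120:1.0) {$\tau^2$};
\node at (180:1.7) {$\tau^3$};
\node at (240:1.0) {$\tau^4$};
\node at (300:1.65) {$\tau^5$};
\end{scope}
\end{tikzpicture}
\caption{Left: the polygon $\Pi_4$ and its full vertices.
Right: the six slopes \eqref{Slopes}, labelled by $a$.}
\label{Fig}
\end{figure}

We need a periodic version of $F_0$.
Let $L$ be a large integer and put
$$
\Omega=4\tau-L\in\Lambda,\qquad
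\e=\frac{2\pi i}{\Omega},\qquad
\theta=\frac{\overline{\Omega}}{\Omega}.
$$
Then $|\e|=O(L^{-1})$ and $|\theta|=1$.
Define $F=(Z,W):\Lambda\to\C^2$ by
\begin{equation}\label{FDef}
Z(x)=\exp(\e x),\qquad
W(x)=\exp\left(2\e x-\tfrac13\,\e^2(\bar x-\theta x)\right).
\end{equation}
Since $\e\Omega=2\pi i$ and $\overline{\Omega}=\theta\Omega$, we have $F(x+\Omega)=F(x)$.
Denote by $\sigma(x,y)$ the slope of the chord from $F(x)$ to $F(y)$.

\begin{lem}\label{Regular}
There is a constant $K_0$ such that, for all sufficiently large $L$, the following triples consist of distinct
complex numbers and satisfy $\vol\geq\nu-K_0L^{-2}$:

(i) $(Z(x_1),Z(x_2),Z(x_3))$, where $x_1,x_2,x_3$ is a counterclockwise unit triangle of~$\Lambda$;

(ii) $(\sigma(x,x_1),\sigma(x,x_2),\sigma(x,x_3))$, where $x\in\Lambda$ and $x_1,x_2,x_3$ is one of the
triangles \eqref{Std}, oriented counterclockwise.
\end{lem}

\begin{proof}
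A translation of $\Lambda$ multiplies $Z$ and $W$, and hence all the slopes, by non-zero constants.
This does not change $\vol$.
We may thus assume that $x_1=0$ in (i) and $x=0$ in (ii).
Put
$$
\widetilde Z=\frac{Z-1}{\e},\qquad
\widetilde W=\frac{W-2Z+1}{\e^2}-\frac{\theta}{3}\,\widetilde Z.
$$
This change of coordinates acts on the first coordinates by one affine map of $\C$, and on the slopes by
another. Again, $\vol$ does not change.

For $|y|\leq1$, the Taylor expansion of \eqref{FDef} gives
$$
W(y)-2Z(y)+1=\e^2\left(y^2-\tfrac13\,\bar y+\tfrac13\,\theta y\right)+O(|\e|^3).
$$
Therefore
$$
\bigl(\widetilde Z(y),\widetilde W(y)\bigr)=F_0(y)+O(L^{-1}).
$$
For $F_0$, all the triples in question are counterclockwise equilateral triangles.
For $F$, the value of $\vol$ on each of these finitely many triples is thus $D(\tau+O(L^{-1}))$.
Since $D$ is smooth near $\tau$ and has a maximum there, this value is $\nu-O(L^{-2})$.
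\end{proof}

\subsection{Two double triangulations}\label{TwoSec}

Consider two zig-zag lines in $\Lambda$:
$$
\xi_{2u}=u,\qquad\xi_{2u+1}=u+\tau,\qquad\eta_j=\xi_j+2\tau
\qquad(u,j\in\Z).
$$
For $m\geq1$, let $\Pi_m\subset\C$ be the polygon whose vertices, in counterclockwise order, are
$$
\xi_1,\xi_2,\ldots,\xi_{2m+1},\;\eta_{2m},\eta_{2m-1},\ldots,\eta_0.
$$
It is a strip of $2m$ unit triangles with $m$ more triangles attached to each of its two long sides;
see Figure \ref{Fig}.
These $4m$ triangles form a triangulation of $\Pi_m$ without interior vertices.
Each of the $2(m-1)$ vertices
$$
u+\tau,\quad u+2\tau\qquad(1\leq u\leq m-1)
$$
is joined in this triangulation to all its six neighbours in $\Lambda$.
We call these vertices \emph{full}.
The counterclockwise order of the neighbours around a full vertex coincides with their counterclockwise order
on the boundary of $\Pi_m$.

Let $n$ be large. Define $m$ by $4m+2\leq n\leq4m+5$, and put
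$$
L=\lfloor n^{1/3}\rfloor,\qquad m'=m-L.
$$
Name $4m+2$ consecutive vertices of the $n$-gon, in cyclic order,
$$
X_1,X_2,\ldots,X_{2m+1},\;Y_{2m},Y_{2m-1},\ldots,Y_0.
$$
We inscribe two lattice polygons in the $n$-gon.

\begin{enumerate}
\item
Identify the vertices $\xi_j$ and $\eta_j$ of $\Pi_m$ with $X_j$ and $Y_j$.
This identification \emph{preserves} the cyclic order.
\item
The vertices of $\Pi_{m'}+2\tau$, in counterclockwise order, are
$$
\eta_1,\ldots,\eta_{2m'+1},\;\xi_{2m}+\Omega,\ldots,\xi_{2L}+\Omega,
$$
because $\xi_j+4\tau=\xi_{j+2L}+\Omega$.
Identify them with
$$
Y_1,\ldots,Y_{2m'+1},\;X_{2m},\ldots,X_{2L}.
$$
This identification \emph{reverses} the cyclic order.
\end{enumerate}

In each case, the unit triangles give a triangulation of a subpolygon of the $n$-gon.
Extend it arbitrarily to a triangulation of the $n$-gon, denoted by $t$ in the first case and by $t'$ in the
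second.
The two sides of the subpolygon at a full vertex are sides of the $n$-gon.
Hence the extension adds no edge at a full vertex $v$, and $N(v)$ consists of its six lattice neighbours.
We give this hexagon the standard triangulation \eqref{Std}.
For all the other vertices $v$, we triangulate $N(v)$ arbitrarily.
This defines two double triangulations $\bt$ and $\bt'$.

We say that a triangle of $\bt$ or $\bt'$ is \emph{good} if it is one of the unit triangles, or one of the four
triangles attached to a full vertex.
There are $4m+8(m-1)=12m-8$ good triangles in $\bt$, and $12m'-8$ in $\bt'$.
By \eqref{Count}, the numbers of the remaining triangles are
\begin{equation}\label{Bad}
3n-12m\leq15\qquad\text{and}\qquad3n-12m'\leq15+12L.
\end{equation}

\subsection{Proof of Theorem \ref{Main}}\label{ProofSec}

It remains to prove the lower bound.
Increasing $K$ if necessary, we may assume that $n$ is large.

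Place the vertex $X_j$ at $F(\xi_j)$, the vertex $Y_j$ at $F(\eta_j)$, and the remaining vertices,
of which there are at most three, anywhere in $\C^2$.
Since $F$ is $\Omega$-periodic, every vertex $x$ of either lattice polygon is placed at $F(x)$.

By Lemma \ref{Regular}, every good triangle of $\bt$ contributes at least $\nu-K_0L^{-2}$ to the sum
\eqref{Phi}.
For $\bt'$ the cyclic order is reversed, so every good triangle of $\bt'$ contributes at most $-\nu+K_0L^{-2}$.
These contributions depend continuously on the vertices.
After a small perturbation, we obtain a generic polygon $P$ for which the same inequalities hold with
$K_1=K_0+1$ in place of $K_0$.
Every other term of \eqref{Phi} has absolute value at most $\nu$.
From \eqref{Count} and \eqref{Bad} we get
\begin{align*}
\Phi_P(\bt)&\geq(3n-8)\,\nu-30\,\nu-3K_1nL^{-2},\\
-\Phi_P(\bt')&\geq(3n-8)\,\nu-(30+24L)\,\nu-3K_1nL^{-2}.
\end{align*}
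Since $L=\lfloor n^{1/3}\rfloor$, it follows that
\begin{equation}\label{Gap}
\Phi_P(\bt)-\Phi_P(\bt')\geq\left(6n-Kn^{1/3}\right)\nu
\end{equation}
for an absolute constant $K$.
By \eqref{Lip}, the collections $\cC(\bt)$ and $\cC(\bt')$ are at distance at least $6n-Kn^{1/3}$. \qed

\section{Arbitrary mutations}\label{ClusterSec}

To prove Theorem \ref{Second}, we extend the inequality \eqref{Lip} to the whole exchange graph.
The tool is the canonical $2$-form of a cluster algebra \cite{GSV}, in the multiplicative version of
Fock and Goncharov \cite{FoG}.
It is known that periodic sequences of mutations give dilogarithm identities \cite{FoG,Nak}.
We include the short proof of the identity that we need.

\subsection{The canonical $2$-form}

Let $\mathbb K$ be the field of rational functions, with rational coefficients, of
$(V_1,\ldots,V_n)\in\C^{3n}$.
Consider a seed with variables $x_1,\ldots,x_{3n-8}$, the frozen ones included.
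We allow arrows between frozen vertices, and transform them by the usual rule of quiver mutation.
Such arrows have no effect on the other arrows or on the variables.
Put
$$
\omega=\sum_{i\to j}x_i\wedge x_j\;\in\;{\textstyle\bigwedge^2}\left(\mathbb K^*\otimes\Q\right).
$$
With the mutation at a vertex $k$ we associate the function
$$
y=-\frac{M_+}{M_-},\qquad\text{where}\quad
M_+=\prod_{i\to k}x_i,\quad M_-=\prod_{k\to j}x_j.
$$
The new variable is defined by $x_kx_k'=M_++M_-$.

\begin{lem}\label{Loop}
Suppose that a sequence of mutations returns to the initial cluster, and let $y_1,\ldots,y_r$ be the associated
functions. Then
$$
D(y_1)+\cdots+D(y_r)=0
$$
on a non-empty Zariski open subset of $\C^{3n}$.
\end{lem}

\begin{proof}
The terms of $\omega$ that involve $x_k$ add up to $(M_+/M_-)\wedge x_k$.
The mutation replaces them by $-(M_+/M_-)\wedge x_k'$, and the new arrows contribute $M_+\wedge M_-$.
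Since $-1$ is trivial in $\mathbb K^*\otimes\Q$, we obtain
\begin{equation}\label{Change}
\omega'-\omega=-\frac{M_+}{M_-}\wedge(M_++M_-)+M_+\wedge M_-=-\,y\wedge(1-y).
\end{equation}

The map $f\wedge g\mapsto d\log f\wedge d\log g$ sends $y\wedge(1-y)$ to zero.
The $2$-form $\sum_{i\to j}d\log x_i\wedge d\log x_j$ is thus the same for the first and the last seed.
These seeds have the same variables, which are algebraically independent.
Hence they have the same quiver, including the arrows between frozen vertices, and the same $\omega$.
By \eqref{Change},
$$
\sum_{l=1}^ry_l\wedge(1-y_l)=0.
$$

Let $U\subset\C^{3n}$ be the complement of the zeros and poles of all the $y_l$ and $1-y_l$.
On the group generated by these functions, the $1$-form $\log|f|\,d\arg g-\log|g|\,d\arg f$ is skew-symmetric
and bimultiplicative in $(f,g)$.
By \eqref{dD}, the function $\sum D(y_l)$ therefore has zero differential on $U$.
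The set $U$ is connected and contains real points.
At a real point all the $y_l$ are real, so the function vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{Second}}

Write $V_i=u_i\,(1,z_i,w_i)$ and let $P$ be the polygon with vertices $(z_i,w_i)$.
We first compute the function $y$ for the square move \eqref{Square}.
By (W3),
$$
y=-\frac{\Delta_{sab}\,\Delta_{scd}}{\Delta_{sbc}\,\Delta_{sad}}.
$$
Put
$$
[ab]=\det(V_s,V_a,V_b)=u_su_au_b\,(z_a-z_s)(z_b-z_s)(\sigma_{sb}-\sigma_{sa}).
$$
This equals $-\Delta_{sab}$ if $s$ lies on the arc from $a$ to $b$, and $\Delta_{sab}$ otherwise.
The vertex $s$ lies on exactly one of the four arcs determined by $a,b,c,d$. Therefore
$$
y=\frac{[ab]\,[cd]}{[bc]\,[da]}
=\frac{(\sigma_{sb}-\sigma_{sa})(\sigma_{sd}-\sigma_{sc})}{(\sigma_{sc}-\sigma_{sb})(\sigma_{sa}-\sigma_{sd})}.
$$
This is a cross-ratio of the four slopes.
For $\sigma_{sa}=\infty$ it gives $D(y)=\vol(\sigma_{sc},\sigma_{sb},\sigma_{sd})$.
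By M\"obius invariance and skew-symmetry,
$$
D(y)=-\Vol(\sigma_{sa},\sigma_{sb},\sigma_{sc},\sigma_{sd}).
$$
According to Proposition \ref{VolProp}(ii), a square move thus decreases $\Phi_P$ by $D(y)$.

Suppose now that $\ell$ mutations, with associated functions $y_1,\ldots,y_\ell$, lead from the seed of a maximal
collection $\cC$ to the seed of a maximal collection $\cC'$.
By (W2), we can return from $\cC'$ to $\cC$ by square moves.
The values $D(y)$ for these square moves add up to $\Phi_P(\cC')-\Phi_P(\cC)$.
Lemma \ref{Loop} then gives
$$
\Phi_P(\cC)-\Phi_P(\cC')=D(y_1)+\cdots+D(y_\ell)
$$
on a dense subset of $\C^{3n}$.
Hence $|\Phi_P(\cC)-\Phi_P(\cC')|\leq\ell\,\nu$ for a dense set of polygons $P$ and, by continuity,
for all generic polygons.

For the collections $\cC(\bt)$ and $\cC(\bt')$ of Section \ref{TwoSec}, the inequality \eqref{Gap} implies
$\ell\geq6n-Kn^{1/3}$. \qed

\section{Appendix: triangulations of a polygon}

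For comparison, we recall the two arguments of \cite{STT} for $k=2$.

Let $t$ and $t'$ be triangulations of a convex $m$-gon, $m>12$.
Their diagonals have $4m-12>3m$ endpoints in total, so some vertex $p$ carries at least four of them.
A triangulation can be transformed into the fan at $p$ with one flip for each diagonal not incident to $p$.
Passing through this fan, one connects $t$ and $t'$ by at most $2(m-3)-4=2m-10$ flips.

For the lower bound, one places the vertices at points $z_i\in\C$ and considers the first sum in \eqref{Phi}.
A flip changes this sum by at most $\nu$.
The resulting bound is close to $2m$ when almost all the triangles of $t$ and $t'$ are nearly equilateral,
those of $t$ and those of $t'$ having opposite orientations.

For $k=3$, this first sum accounts for one third of the diameter.
The other two thirds come from the triangles of slopes, and formula \eqref{Slopes} allows both kinds of
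triangles to be equilateral at the same time.

\begin{thebibliography}{99}

\bibitem{BW}
A. Balitskiy, J. Wellman,
\emph{Flip cycles in plabic graphs},
Selecta Math. (N.S.) 26 (2020).

\bibitem{FaG}
M. Farber, P. Galashin,
\emph{Weak separation, pure domains and cluster distance},
Selecta Math. (N.S.) 24 (2018).

\bibitem{FoG}
V. Fock, A. Goncharov,
\emph{Cluster ensembles, quantization and the dilogarithm},
Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 865--930.

\bibitem{Gal}
P. Galashin,
\emph{Plabic graphs and zonotopal tilings},
Proc. Lond. Math. Soc. 117 (2018), 661--681.

\bibitem{GPW}
P. Galashin, A. Postnikov, L. Williams,
\emph{Higher secondary polytopes and regular plabic graphs},
Adv. Math. 407 (2022).

\bibitem{GSV}
M. Gekhtman, M. Shapiro, A. Vainshtein,
\emph{Cluster algebras and Weil--Petersson forms},
Duke Math. J. 127 (2005), 291--311.

\bibitem{Gon}
A. Goncharov,
\emph{Geometry of configurations, polylogarithms, and motivic cohomology},
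Adv. Math. 114 (1995), 197--318.

\bibitem{LZ}
B. Leclerc, A. Zelevinsky,
\emph{Quasicommuting families of quantum Pl\"ucker coordinates},
Amer. Math. Soc. Transl. Ser. 2, 181 (1998), 85--108.

\bibitem{Nak}
T. Nakanishi,
\emph{Periodicities in cluster algebras and dilogarithm identities},
in: Representations of algebras and related topics, Eur. Math. Soc., 2011, 407--443.

\bibitem{OPS}
S. Oh, A. Postnikov, D. Speyer,
\emph{Weak separation and plabic graphs},
Proc. Lond. Math. Soc. 110 (2015), 721--754.

\bibitem{Pos}
A. Postnikov,
\emph{Total positivity, Grassmannians, and networks},
arXiv:math/0609764.

\bibitem{Pou}
L. Pournin,
\emph{The diameter of associahedra},
Adv. Math. 259 (2014), 13--42.

\bibitem{Sco1}
J. Scott,
\emph{Quasi-commuting families of quantum minors},
J. Algebra 290 (2005), 204--220.

\bibitem{Sco2}
J. Scott,
\emph{Grassmannians and cluster algebras},
Proc. London Math. Soc. 92 (2006), 345--380.

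\bibitem{STT}
D. Sleator, R. Tarjan, W. Thurston,
\emph{Rotation distance, triangulations, and hyperbolic geometry},
J. Amer. Math. Soc. 1 (1988), 647--681.

\bibitem{Zag}
D. Zagier,
\emph{The dilogarithm function},
in: Frontiers in number theory, physics, and geometry II, Springer, 2007, 3--65.

\end{thebibliography}

\end{document}
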